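\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ga}{\alpha}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\LT}{\mathrm{lt}}
\newcommand{\LM}{\mathrm{lm}}
\newcommand{\ydeg}{\text{$y$-$\deg$}}

\begin{document}

\title{A Short Analysis of the Lee-O'Sullivan\\ Interpolation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and O'Sullivan carry out the interpolation step of list decoding of Reed-Solomon codes by computing a Gr\"obner basis of a module. Their count of its operations rests on an inequality involving all permutations of the generators, and a later analysis rests on the degree of a determinant. We prove the correctness of the algorithm and the same explicit count without either tool. One comparison between two quotients of monomials takes their place.
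\end{abstract}

\section{Introduction}

The list decoder of \citet{sudan1997}, strengthened by \citet{guruswami1999}, begins by finding a plane curve of low weighted degree that passes through $n$ given points with multiplicity $m$. \citet{lee2008} found this curve by writing down triangular generators of an $\F[x]$-module and turning them, one generator per round, into a Gr\"obner basis. Their main result is that this takes $O(n^4k^{-2}m^5)$ multiplications for a code of dimension $k$, and they obtain it from an explicit count of operations. The hard part is to bound the length of a round. For this they show that the diagonal of the coefficient matrix outweighs every other permutation of its entries, by an induction with four cases that follows the orbits of the permutation. The same method is used for Hermitian codes in \citet{lee2009}.

\citet{nielsen2014} observed that the algorithm is a variant of the row reduction of \citet{mulders2003}, which also appears in \citet{alekhnovich2005}. They counted row reductions by combining a potential function with the orthogonality defect of \citet{lenstra1985}, and theirs is the simplest earlier proof known to us of a count of this strength. The permutations are still present in it, in the expansion of a determinant. In this paper we compare only two polynomials at a time. To each polynomial we attach a quotient of two of its monomials, called its \emph{gap}, and we note that the polynomial being reduced always has the smallest gap. That the gap of this polynomial decreases is the key corollary in \citet{lee2008}. Our contribution is the comparison with the other gaps, which reduces the proof to a few lines.

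Sections 2 and 3 state the interpolation problem and translate it into the language of modules. This material is known, and we include short proofs of all that the main theorem needs. Section 4 contains the new argument. Sections 5 and 6 apply it to interpolation and arrive at the main result, Theorem~\ref{thm:main}. Section 7 looks at unique decoding, and Section 8 compares the proofs.

\section{The Interpolation Problem}

Let $\ga_1,\dots,\ga_n$ be distinct elements of a finite field $\F$, let $2\le k<n$, and put
\[
	u=k-1,\qquad \eta=\prod_{i=1}^n(x-\ga_i).
\]
For $v\in\F^n$, let $h_v\in\F[x]$ be the polynomial of degree less than $n$ with $h_v(\ga_i)=v_i$ for all $i$. The code $\RS(n,k)$ consists of the vectors $w$ with $\deg(h_w)<k$.

Since we shall divide monomials by one another, we order all monomials $x^iy^j$ with $i,j\in\mathbb Z$. Put $\deg_u(x^iy^j)=i+uj$, and compare two monomials by comparing the pairs $(i+uj,\,j)$ lexicographically. This total order is written $>_u$, or simply $>$, and it is preserved under multiplication by a monomial. For nonzero $f\in\F[x,y]$, we write $\LM(f)$ for the leading monomial and $\LT(f)$ for the leading term, and we put $\deg_u(f)=\deg_u(\LM(f))$. The \emph{minimal polynomial} of a nonzero $\F$-subspace of $\F[x,y]$ is its nonzero element with the least leading monomial. It is unique up to a scalar.

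A polynomial $f$ has multiplicity at least $m$ at $(a,b)$ if $f(x+a,y+b)$ contains no monomial of total degree below $m$, that is, if $f\in\langle x-a,y-b\rangle^m$. This amounts to $\binom{m+1}{2}$ linear conditions on $f$. For a received vector $v$ and $m\ge1$, let
\[
	I_{v,m}=\bigcap_{i=1}^n\langle x-\ga_i,\,y-v_i\rangle^m.
\]
The interpolation problem asks for the minimal polynomial $Q$ of $I_{v,m}$. Its interest comes from the following result of \citet{guruswami1999}, which we use only in Section 7.

\begin{prop}\label{prop:gs}
If $0\ne f\in I_{v,m}$ and $w\in\RS(n,k)$ satisfy $\wt(v-w)<n-\deg_u(f)/m$, then $f(x,h_w)=0$.
\end{prop}

\section{Modules and Gr\"obner Bases}

Let $\F[x,y]_l$ be the $\F[x]$-module of polynomials of $y$-degree at most $l$, and let $I_{v,m,l}=I_{v,m}\cap\F[x,y]_l$. The three facts in this section are all found in \citet{lee2008}. The first tells us when to stop computing.

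\begin{prop}\label{prop:criterion}
Let $g_0,\dots,g_l$ generate a submodule $S$ of $\F[x,y]_l$, with $\ydeg(\LM(g_i))=i$ for all $i$. Then the leading monomial of each nonzero $f\in S$ is $x^e\,\LM(g_i)$ for some $i$ and some $e\ge0$. In other words the $g_i$ form a Gr\"obner basis, and the one with the least leading monomial is the minimal polynomial of $S$.
\end{prop}

\begin{proof}
Write $f=\sum b_ig_i$ with $b_i\in\F[x]$. The leading monomials of the nonzero summands have different $y$-degrees, so the largest of them is not cancelled.
\end{proof}

The second tells us where to start.

\begin{prop}\label{prop:generators}
For $l\ge m$, the module $I_{v,m,l}$ is generated by
\begin{equation}\label{eq:generators}
	G_i=\eta^{m-\mu_i}\,y^{i-\mu_i}\,(y-h_v)^{\mu_i},\qquad \mu_i=\min(i,m),\qquad 0\le i\le l.
\end{equation}
\end{prop}

\begin{proof}
Put $z=y-h_v$, and expand $f\in\F[x,y]$ as $\sum b_jz^j$ with $b_j\in\F[x]$. As $x-\ga_i$ divides $h_v-v_i$, we have $\langle x-\ga_i,y-v_i\rangle=\langle x-\ga_i,z\rangle$. The $m$th power of this ideal contains $f$ exactly when $(x-\ga_i)^{m-j}$ divides $b_j$ for all $j<m$. So $f\in I_{v,m}$ exactly when $\eta^{m-j}$ divides $b_j$ for all $j<m$. Thus $I_{v,m,l}$ consists of the combinations of $G_0,\dots,G_{m-1}$ plus the polynomials $qz^m$ with $q\in\F[x,y]_{l-m}$. The latter are the combinations of $G_m,\dots,G_l$.
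\end{proof}

The third tells us how large $l$ has to be.

\begin{prop}\label{prop:listsize}
Let $l_0$ be the largest integer with $u\binom{l_0+1}{2}\le n\binom{m+1}{2}$. Then $m\le l_0\le2m\sqrt{n/k}$, and $Q$ is the minimal polynomial of $I_{v,m,l_0}$.
\end{prop}

\begin{proof}
The bounds on $l_0$ follow from $u<n$ and from $(k/2)\,l_0^2\le ul_0(l_0+1)\le2nm^2$. The ring $\F[x,y]$ has $u\binom{l_0+2}{2}$ monomials of weighted degree below $u(l_0+1)$. They outnumber the $n\binom{m+1}{2}$ linear conditions defining $I_{v,m}$, so some nonzero combination of them lies in $I_{v,m}$. Hence $\deg_u(Q)<u(l_0+1)$, and $\ydeg(Q)\le l_0$.
\end{proof}

\section{The Gr\"obner Basis Algorithm}

In this section $S$ is any submodule of $\F[x,y]_l$ with generators $G_0,\dots,G_l$ such that $\ydeg(G_i)=i$. Here is the algorithm of \citet{lee2008}.

\medskip
\noindent\textbf{Algorithm G.}
\begin{enumerate}
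\item[G1.] Put $g_i\leftarrow G_i$ for $0\le i\le l$, and $r\leftarrow1$.
\item[G2.] If $r>l$, return $g_0,\dots,g_l$ and stop.
\item[G3.] Put $s\leftarrow\ydeg(\LM(g_r))$. If $s=r$, put $r\leftarrow r+1$ and resume at G2.
\item[G4.] Determine $c\in\F$ and $d\in\mathbb Z$ from $\LT(g_r)=cx^d\,\LT(g_s)$.
\item[G5.] Make one of the following \emph{updates}, and resume at G3.
\begin{enumerate}
\item[(a)] If $d\ge0$, put $g_r\leftarrow g_r-cx^dg_s$.
\item[(b)] If $d<0$, put $(g_s,\,g_r)\leftarrow(g_r,\;x^{-d}g_r-cg_s)$.
\end{enumerate}
\end{enumerate}

We call the work done for one value of $r$ \emph{round $r$}. It alters only $g_0,\dots,g_r$ and keeps them in $\F[x,y]_r$. So round $r$ opens with $g_r=G_r$ and $g_0,\dots,g_{r-1}\in\F[x,y]_{r-1}$. Each update can be undone over $\F[x]$, so the $g_i$ always generate $S$. Also $\ydeg(\LM(g_i))=i$ for $i<r$ at all times, since (b) replaces $g_s$ with a polynomial whose leading monomial has $y$-degree $s$. Hence step G4 makes sense whenever $g_r\neq0$, and if the algorithm stops, Proposition~\ref{prop:criterion} applies to its output. It remains to see that $g_r$ never vanishes and to count the updates.

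Fix $r$. For a nonzero $f=a_ry^r+\dots+a_1y+a_0$ with $a_j\in\F[x]$, put $\hat f=a_ry^r$. The \emph{gap} of $f$ is the monomial
\[
	\gamma(f)=\frac{\LM(f)}{\LM(\hat f)}\ge1
\]
if $\hat f\ne0$. If $\hat f=0$, we put $\gamma(f)=\infty$, which is larger than every monomial. Multiplying $f$ by a power of $x$ or by a nonzero scalar leaves its gap unchanged.

\begin{prop}\label{prop:gap}
Throughout round $r$, the polynomial $g_r$ is nonzero and
\begin{equation}\label{eq:invariant}
	\gamma(g_r)<\gamma(g_i)\qquad\text{for }0\le i<r.
\end{equation}
Every update strictly lowers $\gamma(g_r)$.
\end{prop}

\begin{proof}
When the round opens, $\gamma(g_r)$ is finite and the other gaps are infinite. Suppose \eqref{eq:invariant} holds before an update. The new $g_r$ is $f-g$, where $(f,g)$ is $(g_r,\,cx^dg_s)$ in case (a) and $(x^{-d}g_r,\,cg_s)$ in case (b). In both cases
\[
	\LT(f)=\LT(g)\qquad\text{and}\qquad\gamma(f)=\gamma(g_r)<\gamma(g_s)=\gamma(g).
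\]
As $f$ and $g$ share their leading monomial, the inequality says that $\hat f\neq0$ and that every monomial of $\hat g$ is below $\LM(\hat f)$. Therefore $f-g\neq0$, and
\begin{equation}\label{eq:step}
	\LM(\hat f-\hat g)=\LM(\hat f),\qquad\text{whereas}\qquad\LM(f-g)<\LM(f).
\end{equation}
Dividing, we get $\gamma(f-g)<\gamma(f)$. So the new $g_r$ has a smaller gap than the old $g_r$, and hence than each of the old $g_0,\dots,g_r$. The new $g_0,\dots,g_{r-1}$ are among these, so \eqref{eq:invariant} persists.
\end{proof}

\begin{cor}\label{cor:count}
Round $r$ makes at most $r\delta_r$ updates, where $\delta_r=\deg_u(G_r)-\deg_u(\hat G_r)$. In particular, Algorithm G stops and returns a Gr\"obner basis of $S$.
\end{cor}

\begin{proof}
Just before an update, $\gamma(g_r)$ is a monomial whose $y$-exponent $s-r$ is one of $-1,\dots,-r$. Its weighted degree is at least $1$, because a monomial $\ge1$ with negative $y$-exponent has positive weighted degree. Its weighted degree is at most $\delta_r$, because $\gamma(g_r)\le\gamma(G_r)$. There are $r\delta_r$ such monomials, and none occurs twice.
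\end{proof}

This completes the analysis of Algorithm G. The bound cannot be improved in general. Take $G_i=y^i$ for $i<r$, and let $G_r$ be $y^r$ plus the $r\delta$ monomials $x^iy^j$ with $0\le j<r$ and $ur<i+uj\le ur+\delta$. Then $\delta_r=\delta$, and each update deletes just one of these monomials.

Although we have no need of it, the permutation inequality of \citet{lee2008} is also a quick consequence of \eqref{eq:invariant}.

\begin{cor}
At any moment of round $r$, write $g_i=\sum_ja_{ij}y^j$ with $a_{ij}\in\F[x]$. Then $\sum_{i=0}^r\deg(a_{i\pi(i)})<\sum_{i=0}^r\deg(a_{ii})$ for every permutation $\pi$ of $\{0,\dots,r\}$ other than the identity.
\end{cor}

\begin{proof}
All $a_{ii}$ are nonzero, and we may assume the same of all $a_{i\pi(i)}$. Put $M_{ij}=\LM(a_{ij}y^j)$. It suffices to show $\prod M_{i\pi(i)}<\prod M_{ii}$, as both products contain the same power of $y$. For $i<r$ we have $M_{i\pi(i)}\le M_{ii}$, strictly if $\pi(i)\ne i$. This settles the case $\pi(r)=r$. If instead $\pi(t)=r$ with $t<r$, then $M_{r\pi(r)}/M_{rr}\le\gamma(g_r)<\gamma(g_t)=M_{tt}/M_{tr}$ takes care of the factors indexed by $r$ and $t$.
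\end{proof}

\section{The Interpolation Algorithm}

The polynomials \eqref{eq:generators} satisfy $\ydeg(G_i)=i$, so they are a valid input for Algorithm G. The resulting procedure is the interpolation algorithm of \citet{lee2008}.

\medskip
\noindent\textbf{Algorithm I.} The input consists of $v\in\F^n$ and integers $1\le m\le l$.
\begin{enumerate}
\item[I1.] Compute $\eta$, $h_v$, and the polynomials $G_0,\dots,G_l$ of \eqref{eq:generators}.
\item[I2.] Run Algorithm G on $G_0,\dots,G_l$.
\item[I3.] Return the $g_i$ with the least leading monomial.
\end{enumerate}

\begin{exmp}
We borrow the code and the received vector from the example in \citet{lee2008}, namely $\RS(6,3)$ over $\F_7$ with $\ga_i=i$ and $v=(6,2,4,4,4,2)$, but we take $m=1$ and $l=2$. Then $u=2$, $\eta=x^6-1$, and $h_v=x^4+5x^3+4x^2+4x+6$. The table lists the successive values of $g_r$.
{\small\[
\begin{array}{c|l|c|c|c}
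r&g_r&\LM(g_r)&\gamma(g_r)&(s,d,c)\\\hline
1&y+6x^4+2x^3+3x^2+3x+1&x^4&x^4y^{-1}&(0,-2,6)\\
 &x^2y+2x^5+3x^4+3x^3+x^2+6&x^5&x^3y^{-1}&(0,1,5)\\
 &(x^2+2x)y+2x^3+2x+6&x^2y&1&\\\hline
2&y^2+(6x^4+2x^3+3x^2+3x+1)y&x^4y&x^4y^{-1}&(1,2,6)\\
 &y^2+(4x^3+3x^2+3x+1)y+2x^5+2x^3+6x^2&x^3y&x^3y^{-1}&(1,1,4)\\
 &y^2+(2x^2+3x+1)y+2x^5+6x^4+2x^3+5x^2+4x&x^5&x^5y^{-2}&(0,1,5)\\
 &y^2+(2x^2+5x+1)y+3x^4+x^3+4x^2+6x&y^2&1&
\end{array}
\]}%
The first update raises the leading monomial of $g_1$, yet its gap falls. Here $\delta_1=\delta_2=2$, so Corollary~\ref{cor:count} allows two updates in the first round and four in the second.
\end{exmp}

\section{Complexity of the Algorithm}

We count multiplications in $\F$, with a quotient of two field elements counted as one multiplication. Polynomials are multiplied by the schoolbook method. The number $T$ below is the explicit bound of \citet{lee2008}, with their two sums merged into one.

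\begin{thm}\label{thm:main}
Algorithm I returns the minimal polynomial of $I_{v,m,l}$. Step \textup{I1} uses $O(n^2m^4)$ multiplications, and step \textup{I2} uses at most
\[
	T=\sum_{r=1}^l\sum_{j=0}^r(n-k)\,r\mu_r\,\bigl(mn+(r-\mu_r-j)(k-1)+1\bigr),\qquad\mu_r=\min(r,m).
\]
The total is $O(n^2ml^4)$. For $l=l_0$, the algorithm returns the minimal polynomial $Q$ of $I_{v,m}$ after $O(n^4k^{-2}m^5)$ multiplications.
\end{thm}

\begin{proof}
The output is correct by Propositions~\ref{prop:criterion} and~\ref{prop:generators} and Corollary~\ref{cor:count}.

In step I1, Lagrange interpolation gives $\eta$ and $h_v$ at cost $O(n^2)$. The powers of $\eta$ and $h_v$ up to the $m$th, and the coefficients $\binom ij\eta^{m-i}(-h_v)^{i-j}$ of $G_0,\dots,G_m$, take $O(m^2)$ products of polynomials of degree at most $mn$. This costs $O(n^2m^4)$. The other $G_i$ are shifts of $G_m$.

We turn to step I2. Since $\hat G_r=\eta^{m-\mu_r}y^r$ and $\deg_u(y-h_v)\le n-1$, we have
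\[
	\delta_r=\mu_r\bigl(\deg_u(y-h_v)-u\bigr)\le\mu_r(n-k).
\]
So round $r$ makes at most $(n-k)r\mu_r$ updates. The weighted degrees of $G_0,\dots,G_r$ are at most $D_r=mn+(r-\mu_r)u$. No update raises the largest of the leading monomials of $g_0,\dots,g_r$, because $\LM(f)$ in \eqref{eq:step} is $\LM(g_r)$ or $\LM(g_s)$. During round $r$, therefore, $g_s$ has at most $\sum_{j=0}^r(D_r-ju+1)$ terms. An update spends one operation on $c$ and one on each term of $g_s$ other than the leading term, which is known to cancel. Summing over the updates gives $T$.

Finally,
\[
	T\le(n-k)\,ml^2(l+1)(mn+lk)=O(n^2ml^4),
\]
and this also absorbs the cost of step I1, as $m\le l$. The last assertion follows from Proposition~\ref{prop:listsize}.
\end{proof}

For $l=l_0$ we have $lk\le2mn$, so the last display gives the finer estimate $T=O((n-k)nm^2l^3)$. This agrees with the bound that follows from \citet{nielsen2014}.

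\section{A Special Case}

When $m=l=1$, there is a single round. It makes at most $n-k$ updates and uses at most $(n-k)(2n-k+3)$ multiplications. Let $g_1=ay+b$ be its result, and suppose a codeword $w$ satisfies $t=\wt(v-w)\le(n-k)/2$. The polynomial $(y-h_w)\prod_{v_i\ne w_i}(x-\ga_i)$ lies in $I_{v,1,1}$ and has leading monomial $x^ty$. So $\deg_u(g_1)\le t+k-1<n-t$ by Proposition~\ref{prop:criterion}, and $h_w=-b/a$ by Proposition~\ref{prop:gs}. We have recovered the unique decoder of \citet{lee2008}.

They point out that this decoder resembles the Berlekamp-Massey algorithm, and the proof of Proposition~\ref{prop:gap} is in the spirit of that algorithm too. In \citet{massey1969}, the current polynomial is corrected by a stored earlier one, which failed sooner. In round $r$, the polynomial $g_s$ is either free of $y^r$ or a stored earlier value of $g_r$, and so it has a larger gap. For a related link between row reduction and shift-register synthesis, see \citet{nielsen2013}.

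\section{Conclusion}

We reproved the correctness and the operation count of the algorithm of \citet{lee2008}. The algorithm, the generators, and the bounds are theirs. What is new, to our knowledge, is the use of \eqref{eq:invariant} as the induction hypothesis. It yields termination, the nonvanishing of $g_r$, and the sharp bound on each round in one step.

The argument of \citet{nielsen2014} has three ingredients. A potential summed over all rows decreases with every reduction. The degree of the determinant is invariant under row operations. An expansion of the determinant shows that the final row degrees add up to that degree, which bounds the potential from below. If the determinant is dropped in favor of the trivial bound $\deg_u(g_i)\ge ui$ on the output, the potential of \citet{mulders2003} still gives the order of magnitude $O(n^2ml^4)$, but it gives neither Corollary~\ref{cor:count} nor the factor $n-k$ in $T$. The gap needs no separate lower bound, since it is at least $1$ by definition.

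Our argument does rely on the triangular shape of the input, which makes \eqref{eq:invariant} true at the opening of each round. The determinant argument applies to any nonsingular matrix and any order of reductions, and it remains the appropriate tool in that generality.

\end{document}
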